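\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\mathfrak}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{ON THE POISSON COHOMOLOGY OF A FLAG VARIETY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple algebraic group over $\C$. Let $P$ be a parabolic subgroup containing a maximal torus $T$, and let $\pi$ be the standard Poisson structure on $X=G/P$. We determine the holomorphic Poisson cohomology of $(X,\pi)$ in every degree and every $T$-weight $\lambda$, in terms of the de Rham cohomology of explicit rank one connections on open Richardson varieties (see Theorem 6.3). These varieties are indexed by the ways of writing the anticanonical weight of $X$ as the sum of a Weyl conjugate of $\lambda/2+\rho$ and a Weyl conjugate of $\lambda/2-\rho$. When one of these two weights is singular, the connections acquire an exponential factor.
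\end{abstract}
\maketitle

\section{Introduction}

Recall that a Poisson structure $\pi$ on a smooth complex projective variety $X$ makes the sheaves of polyvector fields into a complex
$$\OO_X\longrightarrow T_X\longrightarrow \wedge^2T_X\longrightarrow\cdots$$
with differential $[\pi,-]$. Its hypercohomology $H^\bullet_\pi(X)$ is the Poisson cohomology of $X$ (see \cite{LSX}). The first group consists of the Poisson vector fields modulo the Hamiltonian ones when $H^1(X,\OO_X)=0$. The second and third groups control the deformations of the pair $(X,\pi)$.

We compute $H^\bullet_\pi(X)$ for the standard Poisson structure on an arbitrary flag variety $X=G/P$. A maximal torus $T$ preserves $\pi$, so $H^\bullet_\pi(X)$ is the direct sum of its weight spaces $H^\bullet_\pi(X)_\lambda$. We treat all of them.

Let $W$ be the Weyl group of $G$ and $W_L$ that of a Levi subgroup of $P$. Let $\rho$ be the half sum of the positive roots, and $\kappa$ the sum of the roots of the unipotent radical of $P$. For a character $\lambda$ of $T$, put
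$$\mathcal S_\lambda=\{(\xi,\eta):\ \xi\in W(\lambda/2+\rho),\quad \eta\in W(\lambda/2-\rho),\quad \xi+\eta=\kappa\}.$$
To each pair in $\mathcal S_\lambda$ we attach two elements $v,z\in W$ and a flat rank one connection $\nabla$ on the open Richardson variety $R_{v,z}=BzB/B\cap B^-vB/B$. The connection is given by generalized minors with half-integral exponents, and by Whittaker characters for the roots orthogonal to $\xi$ or to $\eta$. The definitions are in section 2 and section 6. Our main result is the following.

\begin{theorem}[see Theorem 6.3]
For every $G$, $P$, $\lambda$ and $k$, we have
$$|W_L|\cdot\dim H^k_\pi(G/P)_\lambda=\sum_{(\xi,\eta)\in\mathcal S_\lambda}\dim H^{\,k-\dim G/P+\ell(z)-\ell(v)}_{dR}(R_{v,z},\nabla).$$
\end{theorem}

For small weights the sum has at most one term. Let $N$ be the unipotent radical of $B$, let $w_0$ be the longest element of $W$, and let $\Delta_i$ be the principal generalized minors.

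\begin{theorem}[see Corollary 6.5]
Assume that $|\langle\lambda,\alpha_i^\vee\rangle|\le 1$ for every simple root $\alpha_i$. Then we have
\begin{enumerate}
\item $H^\bullet_\pi(G/B)_\lambda=0$ unless $w_0\lambda=-\lambda$.
\item If $w_0\lambda=-\lambda$, then $H^\bullet_\pi(G/B)_\lambda$ is the cohomology of $\{u\in N: u\dot w_0\in B^-B\}$ with coefficients in the local system defined by $\prod_i\Delta_i(u\dot w_0)^{\langle\lambda,\alpha_i^\vee\rangle/2}$.
\end{enumerate}
\end{theorem}

The non-zero weights can carry most of the cohomology. For $SL_3/B$ the Poincar\'e polynomial is $1+2t+8t^2+13t^3$, and $18$ of these $24$ dimensions lie in non-zero weights (see Remark 6.6). Theorem 1.1 concerns the additive structure only. It also gives no closed formula for the Betti numbers of $R_{v,z}$, which are the dimensions of extension groups between Verma modules (see \cite{Vi}).

The geometry of $(G/P,\pi)$ is described by Goodearl and Yakimov \cite{GY}. Lu \cite{Lu1,Lu2} identified the Poisson cohomology of a Poisson homogeneous space with a relative Lie algebra cohomology, with infinite dimensional coefficients. Its explicit evaluation for spaces attached to semisimple groups is left to later work in \cite{Lu2}. The closest result that we know is due to Hong \cite{Ho}, who treats projective spaces. He uses two facts: $\pi$ is toric there, and the sheaves $\wedge^pT_X$ have no higher cohomology. Neither holds in general (for the second, see \cite{BS}). Poisson derivations of related polynomial algebras are studied in \cite{LLO}. Principal series representations appear in the related work \cite{EL} on the real Bruhat Poisson structure, and in the work \cite{FT} on quantum groups.

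The paper is arranged as follows.

In section 2, we recall Lu's theorem and express each weight space through a principal series module for $\f g\oplus\f g$. In section 3, we change the positive systems one simple reflection at a time by a computation for $\f{sl}_2$, in the manner of Demazure \cite{Dem}. In section 4, we show that the resulting cohomology modules keep their dimension when twisted by a Whittaker character. This is how we deal with singular weights, and it is modelled on the Whittaker description of the big projective module (see \cite{BY}). In section 5, we resolve the principal series by a Cousin complex \cite{Ke} and show that only one Schubert cell contributes. Such resolutions are used for $\f n$-homology in \cite{MR}. Section 6 contains the main results and two examples.

\section{Notation and Preliminaries}

Let $G$ be a simply connected semisimple group over $\C$. Fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$, with Lie algebras $\f b=\f h+\f n$ and $\f b^-=\f h+\f n^-$. We write $\Phi=\Phi^+\sqcup\Phi^-$ for the roots, $\alpha_i$ for the simple roots and $\omega_i$ for the fundamental weights. We write $\ell$ for the length function of $W$, and $(\ ,\ )$ for a $W$-invariant inner product on the real weights. Let $\Delta_i\in\OO(G)$ be the function with $\Delta_i(u^-tu)=\omega_i(t)$ for $u^-\in N^-$, $t\in T$, $u\in N$. The open set $B^-B$ is the locus where no $\Delta_i$ vanishes.

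A positive system $C\subset\Phi$ determines $\f n_C$, $N_C$, $B_C$ and $\rho_C$ in the usual way. For a real weight $\nu$, let $\Phi_\nu$ be the set of roots orthogonal to $\nu$, and put $\Phi_\nu^\pm=\Phi_\nu\cap\Phi^\pm$. Let $Q_\nu$ be the parabolic subgroup whose roots are the $\alpha$ with $(\nu,\alpha)\ge0$. Its Lie algebra is $\f m_\nu+\f u_\nu$, where the Levi factor $\f m_\nu$ has roots $\Phi_\nu$. For a sum $\f u$ of root spaces, $\rho(\f u)$ is the half sum of its roots.

Let $P\supset B$ be a parabolic subgroup, with Levi subgroup $L\supset T$ and nilradical $\f u$. Let $\Phi_L^+$ be the set of positive roots of $L$ and $\rho_L$ their half sum. The weight $\kappa=2\rho-2\rho_L$ is dominant, and $P=Q_\kappa$. Put $X=G/P$.

Choose root vectors $x_{\pm\alpha}$ dual to each other for the Killing form. The standard Poisson structure $\pi$ is the image of $\sum_{\alpha>0}x_\alpha\wedge x_{-\alpha}$ in $H^0(X,\wedge^2T_X)$. Rescaling $\pi$ does not affect $H_\pi^\bullet(X)$, and by GAGA we may work algebraically. We denote by $H^k_\pi(X)_\lambda$ the space of classes $c$ with $t^*c=\lambda(t)c$ for all $t\in T$.

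\medskip
{\it The data attached to $\lambda$.} The difference of $\lambda/2+\rho$ and $\lambda/2-\rho$ is regular. Hence the diagonal $W$-orbit of $(\lambda/2+\rho,\lambda/2-\rho)$ contains a unique pair $(\sigma,\tau)$ such that, for every $\alpha>0$,
\begin{equation}\label{lex}
(\tau,\alpha)<0,\qquad\text{or}\qquad(\tau,\alpha)=0\ \text{ and }\ (\sigma,\alpha)<0.
\end{equation}
Let $N_1\subset N$ be the subgroup with roots $\{\alpha>0:(\sigma,\alpha)\ge0\}$, and let $N_2\subset N^-$ be the subgroup with roots $\Phi_\tau^-$. By \eqref{lex}, these two sets together form $\{\alpha\in\Phi:(\tau,\alpha)\le0\le(\sigma,\alpha)\}$. Thus the number $d_\lambda=\dim(N_1\times N_2)$ is
$$d_\lambda=\#\{\alpha>0:|(\lambda,\alpha)|\le2(\rho,\alpha)\}.$$
Fix a homomorphism $\psi_1:N_1\to\C$ which is non-trivial on the root subgroups of the simple roots of the positive system $\Phi_\sigma^+$ of $\Phi_\sigma$, and trivial on the other root subgroups. Fix $\psi_2:N_2\to\C$ in the same way for $\Phi^-_\tau$.

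\medskip
{\it The data attached to $(\xi,\eta)\in\mathcal S_\lambda$.} Define two positive systems by
$$C=\{\alpha:(\xi,\alpha)>0\}\cup\Phi_\xi^+,\qquad C'=\{\alpha:(\eta,\alpha)<0\}\cup\Phi_\eta^-.$$
Since $\xi+\eta$ is dominant, we have
\begin{equation}\label{CC}
C\cap C'=\{\alpha:(\xi,\alpha)>0>(\eta,\alpha)\}.
\end{equation}
Put $e=|C\cap C'|$. Let $a,b\in W$ be the unique elements with
\begin{equation}\label{ab}
a\xi=\sigma,\quad a\Phi_\xi^+\subset\Phi^+,\qquad b\eta=\tau,\quad b\Phi_\eta^+\subset\Phi^+.
\end{equation}
Choose representatives $\dot a,\dot b$, and put $w=ab^{-1}$ and $\dot w=\dot a\dot b^{-1}$. We define a smooth affine variety and a connection on its structure sheaf by
\begin{align*}
Y&=\{(u_1,u_2)\in N_1\times N_2:\ u_1\dot wu_2\in B^-B\},\\
\nabla&=d+\sum_i\langle\sigma,\alpha_i^\vee\rangle\,d\log\Delta_i(u_1\dot wu_2)+d\psi_1(u_1)+d\psi_2(u_2).
\end{align*}
We write $H^\bullet_{dR}(Y,\nabla)$ for the cohomology of $(\Omega^\bullet(Y),\nabla)$. It is zero if $Y$ is empty.

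\medskip
{\it Harish-Chandra modules.} Put $\f d=\f g\oplus\f g$. A Harish-Chandra module is a $\f d$-module on which the diagonal subalgebra acts locally finitely, so that $G$ acts on it. We use the same term with a reductive algebra in place of $\f g$. Infinitesimal characters are normalized so that the trivial $\f g$-module has character $\rho$.

The next lemma is the theorem of Casselman and Osborne (see \cite{CO} and \cite[Chapter VII]{KV}).

\begin{lemma}\label{CO}
Let $\f m+\f v$ be a parabolic subalgebra of a reductive Lie algebra, and let $V$ be a module with generalized infinitesimal character $\nu$. Then the centre $Z(\f m)$ of $U(\f m)$ acts on $H^j(\f v,V)$ through a finite dimensional quotient. Its characters there are of the form $\nu'-\rho(\f v)$, with $\nu'$ a Weyl conjugate of $\nu$.
\end{lemma}

For positive systems $E_1,E_2$ and a $\f d$-module $V$, consider the $\f h\oplus\f h$-module
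$$H^j_{E_1,E_2}(V)=H^j(\f n_{E_1}\oplus\f n_{E_2},V)\otimes\C_{(\rho_{E_1},\rho_{E_2})}.$$
We denote its generalized weight spaces by $H^j_{E_1,E_2}(V)_{\nu_1,\nu_2}$.

Suppose that $\nu_1+\nu_2$ is a character of $T$. The principal series $I(\nu_1,\nu_2)$ is the largest Harish-Chandra submodule of $\Hom_{\f b^-\oplus\f b}(U(\f d),\C_{(\nu_1-\rho,\nu_2+\rho)})$. It has infinitesimal character $(\nu_1,\nu_2)$. Since top degree cohomology is a twist of the coinvariants, Frobenius reciprocity reads
\begin{equation}\label{Frob}
\Hom_{\f d}(V,I(\nu_1,\nu_2))=\Hom_{\f h\oplus\f h}\big(H^{2|\Phi^+|}_{\Phi^-,\Phi^+}(V),\C_{(\nu_1,\nu_2)}\big)
\end{equation}
for every Harish-Chandra module $V$.

The diagonal and $\f b^-\oplus\f b$ span $\f d$ and meet in the diagonal copy of $\f h$. This gives the following way to recognize the principal series.
\begin{itemize}
\item[$(*)$] Suppose that right translation on $\{f\in\OO(G):f(tg)=(\nu_1+\nu_2)(t)f(g)\}$ is extended to an action of $\f d$. Suppose that evaluation at $1$ is a $\f b^-\oplus\f b$-map to $\C_{(\nu_1-\rho,\nu_2+\rho)}$. Then this module is $I(\nu_1,\nu_2)$.
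\end{itemize}

\begin{lemma}\label{simple}
Let $\f k$ be a reductive Lie algebra with opposite maximal nilpotent subalgebras $\f n_{\f k}$ and $\f n_{\f k}^-$. Let $S$ be a simple Harish-Chandra module for $\f k\oplus\f k$ whose infinitesimal character vanishes on all coroots. Then $S$ is free over $U(\f n_{\f k}\oplus\f n_{\f k}^-)$.
\end{lemma}
\begin{proof}
We may assume that $\f k$ is semisimple. The simple Harish-Chandra modules with infinitesimal character $(\nu_1,\nu_2)$ correspond to the diagonal Weyl orbits of pairs $(\nu_1',\nu_2')$, with $\nu_i'$ conjugate to $\nu_i$ and $\nu_1'+\nu_2'$ integral (see \cite{Du} and \cite{BG}). So there is only one with character $(0,0)$.

Let $U_0$ be the quotient of $U(\f k)$ by the central character $0$, regarded as a bimodule. It has finite length, and all its composition factors are isomorphic to $S$. It contains the trivial representation of the diagonal exactly once. Hence $S=U_0$.

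By \cite{Ko}, $\operatorname{gr}U_0$ is the quotient of $\operatorname{Sym}(\f k)$ by the basic invariants. These invariants and a basis of $\f n_{\f k}+\f n_{\f k}^-$ form a homogeneous system of parameters, because the quotient by all of them is the coinvariant algebra of the Weyl group. Thus $\operatorname{gr}U_0$ is free over $\operatorname{Sym}(\f n_{\f k}+\f n_{\f k}^-)$. A homogeneous basis lifts to a basis of $U_0$.
\end{proof}

We now pass from Poisson cohomology to the principal series.

\begin{lemma}\label{Lu}
We have $H^k_\pi(X)_\lambda\cong H^k\big(\f u\oplus\f u,\ I(\lambda/2+\rho,\lambda/2-\rho)\big)^L$, where $L$ acts diagonally.
\end{lemma}
\begin{proof}
Let $\f g^*=\{(h+y^-,-h+y):h\in\f h,\ y^-\in\f n^-,\ y\in\f n\}$. With the diagonal, it forms the standard Manin triple in $\f d$. Up to a scalar in $\pi$, the variety $X$ is the Poisson homogeneous space whose Drinfeld subalgebra $\f s$ is the sum of $\f u\oplus\f u$ and the diagonal copy of $\operatorname{Lie}L$ (see \cite[Proposition 1.3]{GY}).

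The algebra $\f d$ acts on $G$ by vector fields. The value of $y\in\f d$ at $g$ is the right translate of the projection of $\Ad_g(y)$ to the diagonal along $\f g^*$. This action extends right translation and commutes with left translation by $T$. The fields coming from $\f g^*$ vanish at $1$.

Let $p:G\to X$ be the projection. By \cite[Theorem 4.7]{Lu2}, the cotangent Lie algebroid of $X$ is the quotient by $P$ of the action algebroid $G\times\f s$. The theorem is stated for real groups; we apply it to the real part of $\pi$ and restrict to holomorphic sections, as in \cite{LSX}. The isomorphism is algebraic and $T$-equivariant. It identifies $(\wedge^\bullet T_X,[\pi,-])$ with the relative cochain complex $C^\bullet(\f s,P;p_*\OO_G)$.

This is a subcomplex of $C^\bullet(\f s,L;p_*\OO_G)$. Give the larger complex the Hochschild--Serre filtration for the diagonal copy of $\operatorname{Lie}P$. Its graded pieces are the relative de Rham complexes of $G/L\to X$, tensored with the bundles $\wedge^jT_X$. The fibres of this map are affine spaces, so the inclusion is a quasi-isomorphism. Since $G/L$ is affine, the terms of the larger complex have no higher cohomology. Therefore
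$$H^k_\pi(X)=H^k(\f s,L;\OO(G))=H^k(\f u\oplus\f u,\OO(G))^L.$$

Finally, take $f$ with $f(tg)=\lambda(t)f(g)$. The algebra $\f b^-\oplus\f b$ is the sum of $\f g^*$ and the diagonal copy of $\f h$. So it acts on the value $f(1)$ by the character $(\lambda/2,\lambda/2)$. The lemma follows from $(*)$.
\end{proof}

\section{Cohomology modules under a change of positive system}

In this section, $V$ is a Harish-Chandra module with an infinitesimal character. We first prove the rank one reduction on which the section rests.

\begin{lemma}\label{move}
Let $\nu_1,\nu_2$ be real weights and let $D,E,E'$ be positive systems. Assume that every $\alpha\in E\setminus E'$ lies in $D$ and satisfies $(\nu_2,\alpha)\ge0$. Then there is an isomorphism of $\f h\oplus\f h$-modules, natural in $V$,
$$H^j_{D,E}(V)_{\nu_1,\nu_2}\cong H^{j+|E\setminus E'|}_{D,E'}(V)_{\nu_1,\nu_2}.$$
The same holds with the two factors of $\f d$ interchanged.
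\end{lemma}
\begin{proof}
If $E\ne E'$, then some simple root $\alpha$ of $E$ is not in $E'$. By induction on $|E\setminus E'|$, we may assume that $E'=s_\alpha E$.

Put $\f v=\f n_E\cap\f n_{E'}$ and $p=\langle\nu_2,\alpha^\vee\rangle\ge0$. Let $(x,h,y)$ be the $\f{sl}_2$-triple of $\alpha$ in the second factor of $\f d$. The space $H^j(\f n_D\oplus\f v,V)$ is a module over the Levi subalgebra spanned by $\f h\oplus\f h$, $x$ and $y$. Let $M^j$ be its summand with generalized infinitesimal character $(\nu_1-\rho_D,\nu_2-\rho(\f v))$. By Lemma \ref{CO}, no other summand contributes to the two spaces in the statement.

The element $(x_\alpha,x_\alpha)$ acts locally nilpotently on cochains. Since $\alpha\in D$, the element $(x_\alpha,0)$ acts by zero on cohomology. Hence $x$ is locally nilpotent on $M^j$.

The Casimir element $(h+1)^2+4yx$ has the single generalized eigenvalue $p^2$ on $M^j$. So $h$ is locally finite on $\ker x$, with eigenvalues among $\pm p-1$. Further, $x^m$ embeds $\ker x^{m+1}/\ker x^m$ in $\ker x$. Thus $h$ is locally finite on $M^j$, and its eigenvalues are at most $p-1$. Writing $M^j_q$ for the generalized $q$-eigenspace, we get $M^j_{p+1}=0$.

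The parts of the cochain complexes of $\C x$ and $\C y$ which have the required weights are
$$M^j_{p-1}\xrightarrow{\ x\ }M^j_{p+1}\qquad\text{and}\qquad M^j_{p+1}\xrightarrow{\ y\ }M^j_{p-1}.$$
Their cohomology is $M^j_{p-1}$, in degree $0$ and in degree $1$ respectively. The two Hochschild--Serre spectral sequences therefore degenerate, and they give the isomorphism.
\end{proof}

The first consequence is a case of the classical isomorphisms between principal series (see \cite{Du}).

\begin{corollary}\label{PS}
We have $I(\lambda/2+\rho,\lambda/2-\rho)\cong I(\sigma,\tau)$.
\end{corollary}
\begin{proof}
Write $(\nu_1,\nu_2)=(\lambda/2+\rho,\lambda/2-\rho)=c(\sigma,\tau)$ with $c\in W$, and put $E=c\Phi^+$. By \eqref{lex}, every $\alpha\in\Phi^+\setminus E$ satisfies $(\nu_2,\alpha)\ge0$, and hence also $(\nu_1,\alpha)\ge0$.

Start from the pair $(-E,\Phi^+)$. Lemma \ref{move} in the first factor leads to $(\Phi^-,\Phi^+)$, and in the second factor it leads to $(-E,E)$. The two shifts of degree are equal. Hence
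$$H^j_{\Phi^-,\Phi^+}(V)_{\nu_1,\nu_2}\cong H^j_{-E,E}(V)_{\nu_1,\nu_2}\cong H^j_{\Phi^-,\Phi^+}(V)_{\sigma,\tau},$$
where the last map is conjugation by a representative of $c$. By \eqref{Frob}, the two principal series represent the same functor on Harish-Chandra modules with their infinitesimal character.
\end{proof}

The following lemma replaces $P$ by $B$.

\begin{lemma}\label{PB}
Put $m=|\Phi_L^+|$. The space of weight $-2\rho_L$ for the diagonal torus in $H^{k+m}(\f n\oplus\f n,V)$ is isomorphic to the sum of $|W_L|$ copies of $H^k(\f u\oplus\f u,V)^L$.
\end{lemma}
\begin{proof}
Let $\f n_L=\f n\cap\operatorname{Lie}L$, $B_L=B\cap L$ and $A=H^k(\f u\oplus\f u,V)$. Consider the Hochschild--Serre spectral sequence for the diagonal subalgebra of $\f n_L\oplus\f n_L$, with coefficients in $A$. Since $\wedge^p\f n_L^*\cong\wedge^{m-p}\f n_L\otimes\C_{-2\rho_L}$, its part of weight $-2\rho_L$ is
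$$E_1^{p,q}=H^q(\f n_L,\wedge^{m-p}\f n_L\otimes A)^T=\big(H^q(L/B_L,\Omega^{m-p})\otimes A\big)^L.$$
The cohomology of $L/B_L$ has dimension $|W_L|$. It has only Hodge types $(q,q)$, and $L$ acts trivially on it. Hence the part of weight $-2\rho_L$ in $H^\bullet(\f n_L\oplus\f n_L,A)$ lies in degree $m$, and it is the sum of $|W_L|$ copies of $A^L$. The spectral sequence for the ideal $\f u\oplus\f u$ of $\f n\oplus\f n$ now degenerates in this weight.
\end{proof}

\begin{corollary}\label{alg}
We have
$$|W_L|\cdot\dim H^k_\pi(X)_\lambda=\sum_{(\xi,\eta)\in\mathcal S_\lambda}\dim H^{\,k+|\Phi_L^+|+|\Phi^+|-e}_{C,C'}(I(\sigma,\tau))_{\xi,\eta}.$$
\end{corollary}
\begin{proof}
Take $V=I(\sigma,\tau)$. By Lemma \ref{CO}, the weight space in Lemma \ref{PB} is the sum of the spaces $H^{k+m}_{\Phi^+,\Phi^+}(V)_{\xi,\eta}$ over $(\xi,\eta)\in\mathcal S_\lambda$. By Lemma \ref{Lu} and Corollary \ref{PS}, its dimension is the left hand side.

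Every root of $\Phi^+\setminus C'$ is positive and pairs non-negatively with $\eta$. Every root of $C\setminus\Phi^+$ pairs positively with $\xi$. Being a negative root, it then pairs negatively with $\eta$, so it lies in $C'$. Applying Lemma \ref{move} once in each factor, we obtain
$$H^j_{\Phi^+,\Phi^+}(V)_{\xi,\eta}\cong H^{j+|\Phi^+\setminus C'|}_{\Phi^+,C'}(V)_{\xi,\eta}\cong H^{j+|\Phi^+\setminus C'|-|C\setminus\Phi^+|}_{C,C'}(V)_{\xi,\eta}.$$
By \eqref{CC}, the sets $\Phi^+\cap C'$ and $C\setminus\Phi^+$ consist of the positive and of the negative roots in $C\cap C'$, respectively. So the total shift is $|\Phi^+|-e$.
\end{proof}

\section{Cohomology modules twisted by a character}

In this section and the next, we fix $(\xi,\eta)\in\mathcal S_\lambda$.

{\it Notation.} Consider the following subalgebras of $\f d$:
$$\f M=\f m_\xi\oplus\f m_\eta,\quad \f U=\f u_\xi\oplus\f u_{-\eta},\quad \f Q=\f M+\f U,\quad \f N=\f n_C\oplus\f n_{C'},\quad \f N_0=\f N\cap\f M.$$
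Thus $\f Q$ is parabolic and $\f N=\f N_0+\f U$. Let $\chi$ be the character of $Z(\f M)$ given by $(\xi,\eta)-\rho(\f U)$. Both $(\xi,\eta)$ and $\rho(\f U)$ are orthogonal to the roots of $\f M$, so they are fixed by its Weyl group. A subscript $\chi$ denotes localization at $\ker\chi$. This is an exact functor, and on a locally finite $Z(\f M)$-module it gives the generalized eigenspace.

Let $\psi$ be a character of $\f N$ vanishing on $\f U$. For any $\f Q$-module $V$, we have
$$C^\bullet(\f N,V\otimes\C_\psi)=C^\bullet\big(\f N_0,\ C^\bullet(\f U,V)\otimes\C_\psi\big).$$
The algebra $Z(\f M)$ acts on this complex through the inner one. We put
$$\HH^j_\psi(V)=H^j(\f N,V\otimes\C_\psi)_\chi.$$

\begin{lemma}\label{free}
Let $V$ be a Harish-Chandra module with an infinitesimal character. Then $A=H^q(\f U,V)_\chi$ is a free $U(\f N_0)$-module.
\end{lemma}
\begin{proof}
Put
$$\f k=\f m_\xi\cap\f m_\eta,\qquad\f v=(\f m_\xi\cap\f u_{-\eta})\oplus(\f m_\eta\cap\f u_\xi).$$
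Then $(\f k\oplus\f k)+\f v$ is a parabolic subalgebra of $\f M$. Let $\f v^-$ be the opposite nilradical, and put $\f n_{\f k}=\f k\cap\f n$ and $\f n_{\f k}^-=\f k\cap\f n^-$. Since $\xi+\eta$ is dominant, the definitions of $C$ and $C'$ give
\begin{equation}\label{N0}
\f N_0=\f v^-+(\f n_{\f k}\oplus\f n_{\f k}^-).
\end{equation}

The diagonal subgroup $Q_\xi\cap Q_{-\eta}$ acts rationally on $A$. As $\f U$ acts by zero on cohomology, the Lie algebra of this group acts through its image in $\f M$. This image is the sum of $\f v$ and the diagonal copy of $\f k$, and the unipotent radical maps onto $\f v$.

Let $A'$ be a non-zero quotient of the $\f M$-module $A$. By the previous paragraph, $(A')^{\f v}$ is a non-zero Harish-Chandra module for $\f k\oplus\f k$. By Lemma \ref{CO}, it has the single generalized infinitesimal character $(\xi,\eta)-\rho(\f U)-\rho(\f v)$, which vanishes on the coroots of $\f k\oplus\f k$. Its finitely generated submodules have finite length (see \cite{BG}). So it contains a simple submodule $S$.

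Let $\widetilde S$ be the $\f M$-module induced from $S$ through $(\f k\oplus\f k)+\f v$. It has infinitesimal character $\chi$. A non-zero submodule of $\widetilde S$ has non-zero $\f v$-invariants. By Lemma \ref{CO}, the centre of $\f k\oplus\f k$ has the same weight on these invariants as on $S$, so they lie in $S$. Hence $\widetilde S$ is simple, and it embeds in $A'$. By \eqref{N0} and Lemma \ref{simple}, $\widetilde S$ is free over $U(\f N_0)$.

We have shown that every non-zero quotient of $A$ has a non-zero $\f M$-submodule which is free over $U(\f N_0)$. By transfinite induction, $A$ is free.
\end{proof}

\begin{corollary}\label{twist}
For $V$ as above and for every $\psi$, we have $\dim\HH^j_\psi(V)=\dim H^j_{C,C'}(V)_{\xi,\eta}$.
\end{corollary}
\begin{proof}
If $A$ is free over $U(\f N_0)$, then $H^p(\f N_0,A\otimes\C_\psi)$ vanishes for $p\ne\dim\f N_0$. For $p=\dim\f N_0$, its dimension is the rank of $A$. By Lemma \ref{free}, the spectral sequence
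$$H^p\big(\f N_0,H^q(\f U,V)_\chi\otimes\C_\psi\big)\Longrightarrow\HH^{p+q}_\psi(V)$$
degenerates, and $\dim\HH^j_\psi(V)$ does not depend on $\psi$.

Now take $\psi=0$. The algebras $Z(\f M)$ and $\f h\oplus\f h$ both act on the Hochschild--Serre spectral sequence, and these actions commute. Apply Lemma \ref{CO} to $\f N_0\subset\f M$, and recall that the Weyl group of $\f M$ fixes $(\xi,\eta)$. We see that on the second page the $\chi$-component is the generalized weight space of weight $(\xi-\rho_C,\eta-\rho_{C'})$. The same then holds on the abutment.
\end{proof}

\section{Cohomology modules of the Schubert cells}

We first realize $I(\sigma,\tau)$ on the flag variety $\mathcal Y=(B^-\times B)\backslash(G\times G)$. The condition $g_1g_2^{-1}\in B^-B$ defines an affine open subset $\Omega\cong T\backslash G$ of $\mathcal Y$. Let $\mathcal I$ be the line bundle on $\Omega$ whose local sections are the expressions
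$$\Delta^{\sigma-\rho}(g_1g_2^{-1})\,f(g_1,g_2),\qquad f(b_1g_1,b_2g_2)=(\sigma+\tau)(b_2)f(g_1,g_2).$$
Here $f$ is regular and $(b_1,b_2)\in B^-\times B$. The symbol $\Delta^\nu$ stands for the formal product $\prod_i\Delta_i^{\langle\nu,\alpha_i^\vee\rangle}$.

The algebra $\f d$ acts on $\mathcal I$ by differentiating right translations. At the point represented by $g=(g_1,g_2)$, the isotropy algebra $\Ad_g^{-1}(\f b^-\oplus\f b)$ acts on the fibre by $(\sigma-\rho,\tau+\rho)\circ\Ad_g$. By $(*)$, we have $\Gamma(\Omega,\mathcal I)=I(\sigma,\tau)$.

{\it Notation.} Let $\mathbf C=C\sqcup C'$ be the set of roots of $\f N$. For $a',b'\in W$, let $y_0\in\mathcal Y$ be the point represented by $(\dot a',\dot b')$. Put
$$F=a'^{-1}\Phi^-\sqcup b'^{-1}\Phi^+,\qquad\zeta=(a'^{-1}\sigma,\ b'^{-1}\tau).$$
Thus $F$ is the set of roots of the isotropy algebra of $y_0$, and the isotropy character above becomes $\zeta+\rho_F$ at $y_0$. Let $Z=Z(a',b')$ be the intersection of $\Omega$ with the $N_C\times N_{C'}$-orbit of $y_0$. It is smooth and affine. If it is not empty, its codimension is $c(Z)=|\mathbf C\cap F|$. Let $\mathcal N$ be the normal bundle of the orbit. Its weights at $y_0$ are the negatives of the roots in $\mathbf C\cap F$.

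The local cohomology of $\mathcal I$ along $Z$ is concentrated in degree $c(Z)$. We denote it by $V_Z$. The stratification by the sets $Z$ gives the Cousin resolution by $\f d$-modules (see \cite{Ke})
\begin{equation}\label{cousin}
0\longrightarrow I(\sigma,\tau)\longrightarrow\bigoplus_{c(Z)=0}V_Z\longrightarrow\bigoplus_{c(Z)=1}V_Z\longrightarrow\cdots.
\end{equation}
Each $V_Z$ is exhausted by the subspaces killed by the powers of the ideal of $Z$. This filtration is stable under every subalgebra of $\f d$ tangent to $Z$. Its graded pieces are
\begin{equation}\label{gr}
\Gamma(Z,\mathcal I\otimes\mathcal E_i),\qquad\mathcal E_i=\det\mathcal N\otimes\operatorname{Sym}^i\mathcal N\qquad(i\ge0).
\end{equation}

By \eqref{ab}, conjugation by $(\dot a,\dot b)$ takes the roots of $\f N_0$ to $\Phi_\sigma^+\sqcup\Phi_\tau^-$. Let $\psi$ be the character of $\f N$ which vanishes on $\f U$ and corresponds to $(\psi_1,-\psi_2)$ under this conjugation. It is non-zero on every simple root space of $\f N_0$.

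The following lemma is the main step of the paper. Its first case is the usual vanishing argument for Whittaker sheaves (see \cite{MS}).

\begin{lemma}\label{cell}
Let $Z=Z(a',b')$. Then we have
\begin{enumerate}
\item $\HH^\bullet_\psi(V_Z)=0$ if $(a',b')\ne(a,b)$.
\item $\HH^\bullet_\psi(V_Z)\cong H^\bullet_{dR}(Y,\nabla)$ if $(a',b')=(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subscript $y$ on a Lie algebra denotes its isotropy subalgebra at $y$.

{\it Case 1: $\mathbf C\cap F$ contains a root of $\f M$.} Then $F$ contains a simple root of $\f N_0$. Hence $\psi$ is non-zero on $\f N_{y_0}$, and so on $\f N_y$ for every $y$ in the orbit. The nilpotent algebra $\f N_y$ acts nilpotently on the fibre of $\mathcal I\otimes\mathcal E_i$ at $y\in Z$. Therefore it has no cohomology with coefficients in this fibre tensored with $\C_\psi$.

The exact sequences $0\to\f N_y\to\f N\to T_yZ\to0$ filter the complex $C^\bullet(\f N,\Gamma(Z,\mathcal I\otimes\mathcal E_i)\otimes\C_\psi)$. Each graded piece is the complex of global sections of a bounded complex of vector bundles. Its fibre at $y$ is the cochain complex of $\f N_y$ just considered, tensored with some $\wedge^pT_y^*Z$. These fibres are exact and $Z$ is affine, so the graded pieces are exact. By \eqref{gr}, we get $\HH^\bullet_\psi(V_Z)=0$.

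{\it Case 2: $\mathbf C\cap F$ contains no root of $\f M$.} This condition says that
\begin{equation}\label{rel}
a'\Phi^+_\xi\subset\Phi^+,\qquad b'\Phi_\eta^+\subset\Phi^+.
\end{equation}
In particular, $(a,b)$ falls under this case. Let $S$ be the orbit of $y_0$ under $\mathbf Q=Q_\xi\times Q_{-\eta}$. Its quotient $\bar S$ by the unipotent radical of $\mathbf Q$ is the flag variety of $\f M$. Our cell is the inverse image in $S$ of the open cell $\bar Z\subset\bar S$, on which $\exp\f N_0$ acts simply transitively. So $Z$ is open in $S$, and the filtration \eqref{gr} is $\f Q$-stable. Moreover, $\f N_y=\f U_y$ for $y\in Z$.

{\it Step 1.} We break $C^\bullet(\f U,V_Z)$ into relative de Rham complexes.

Filter $C^\bullet(\f U,\Gamma(Z,\mathcal I\otimes\mathcal E_i))$ by means of the exact sequences $0\to\f U_y\to\f U\to T_{S/\bar S,y}\to0$. This gives an $\f M$-equivariant spectral sequence with
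$$E_1^{p,q}=\Gamma(Z,\Omega^p_{S/\bar S}\otimes\mathcal I\otimes\mathcal H_i^q).$$
Here $\mathcal H_i^q$ is the $\mathbf Q$-equivariant bundle on $S$ with fibres $H^q(\f U_y,\mathcal E_{i,y})$, and $d_1$ is the relative de Rham differential.

The stabilizer of $y_0$ in $\mathbf Q$ is connected and solvable. So $\mathcal H_i^q$ has a filtration whose quotients are equivariant line bundles $\mathcal L$. The weight of such an $\mathcal L$ at $y_0$ is
$$-\sum_{\beta\in\mathbf C\cap F}\beta-\gamma=-\rho_{\mathbf C}-\rho_F-\gamma,$$
where $\gamma=(\gamma_1,\gamma_2)$ is a sum of $i+q$ roots from $\mathbf C\cap F$. The value $\gamma=0$ occurs exactly once, for $i=q=0$.

{\it Step 2.} We show that $Z(\f M)$ acts on the cohomology of $\Gamma(Z,\Omega^\bullet_{S/\bar S}\otimes\mathcal I\otimes\mathcal L)$ by the character $\zeta-\gamma-\rho(\f U)$.

This cohomology is an $\OO(\bar Z)$-module with a compatible action of $\f M$. The isotropy algebras $\f Q_y$ act on the fibres of $\mathcal I\otimes\mathcal L$ by the conjugates of the character $\nu=\zeta-\rho_{\mathbf C}-\gamma$. Let $\theta\in\OO(\bar Z)\otimes\f M$ take its value at each point of $\bar Z$ in the isotropy Borel subalgebra of that point. The vector field on $Z$ defined by $\theta$ is then vertical over $\bar Z$. On $\mathcal I\otimes\mathcal L$, the operator $\theta$ is the covariant derivative along this field, plus the function $\nu(\theta)\in\OO(\bar Z)$. By Cartan's homotopy formula, $\theta$ acts on relative de Rham cohomology as multiplication by $\nu(\theta)$.

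The cohomology is thus a module over the twisted differential operators on $\bar Z$ with isotropy character $\nu$. The isotropy Borel subalgebra at the image of $y_0$ is opposite to $\f N_0$. So $Z(\f M)$ acts by the character $\nu+\rho(\f N_0)=\zeta-\gamma-\rho(\f U)$ (see \cite{BB}).

{\it Step 3.} We show that this character equals $\chi$ only if $\gamma=0$ and $(a',b')=(a,b)$.

Since the Weyl group of $\f M$ fixes $(\xi,\eta)$ and $\rho(\f U)$, equality means that
$$a'^{-1}\sigma=\xi+\gamma_1,\qquad\eta=b'^{-1}\tau-\gamma_2.$$
The weight $\gamma_1$ is a sum of roots of $C$, so $(\xi,\gamma_1)\ge0$. As $|\sigma|=|\xi|$, this forces $\gamma_1=0$. The weight $b'\gamma_2$ is a sum of positive roots and $\tau$ is antidominant, so $(b'^{-1}\tau,\gamma_2)\le0$. As $|\tau|=|\eta|$, this forces $\gamma_2=0$. Together with \eqref{rel}, we obtain the conditions \eqref{ab}.

If $(a',b')\ne(a,b)$, then Steps 1--3 show that $C^\bullet(\f U,V_Z)_\chi$ is exact. This proves (1).

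{\it Step 4.} Now let $(a',b')=(a,b)$. Consider the subcomplex
$$K^\bullet=\Gamma(Z,\Omega^\bullet_{S/\bar S}\otimes\mathcal I\otimes\det\mathcal N)\subset C^\bullet(\f U,V_Z).$$
By Steps 1--3, the maps $K^\bullet\to K^\bullet_\chi\to C^\bullet(\f U,V_Z)_\chi$ are quasi-isomorphisms of complexes of $\f M$-modules. Hence $\HH^\bullet_\psi(V_Z)$ is the cohomology of $C^\bullet(\f N_0,K^\bullet\otimes\C_\psi)$. This is the de Rham complex of $Z$ with coefficients in $\mathcal I\otimes\det\mathcal N\otimes\C_\psi$, for the connection given by the action of $\f N$.

The subgroup of $N_C\times N_{C'}$ with roots $\mathbf C\cap(-F)$ acts simply transitively on the cell. By \eqref{lex} and \eqref{ab}, this subgroup is $\dot a^{-1}N_1\dot a\times\dot b^{-1}N_2\dot b$. So $(u_1,u_2)\mapsto(u_1\dot a,u_2^{-1}\dot b)$ identifies $Y$ with $Z$. Trivialize $\det\mathcal N$ by a section invariant under this subgroup, and $\mathcal I$ by the section $\Delta^{\sigma-\rho}(u_1\dot wu_2)$. The connection becomes
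$$d+d\log\Delta^{\sigma-\rho}(u_1\dot wu_2)+d\psi_1+d\psi_2.$$
Since $\Delta^\rho(u_1\dot wu_2)$ is a unit on $Y$, it is isomorphic to $\nabla$. This proves (2).
\end{proof}

\begin{corollary}\label{geo}
We have $\HH^j_\psi(I(\sigma,\tau))\cong H_{dR}^{\,j-2|\Phi^+|+d_\lambda}(Y,\nabla)$.
\end{corollary}
\begin{proof}
Apply $\HH_\psi$ to \eqref{cousin}. By Lemma \ref{cell}, only the term $Z(a,b)$ contributes to the resulting spectral sequence. Its codimension is $2|\Phi^+|-d_\lambda$.
\end{proof}

\section{Main results}

We first state the answer in terms of the varieties $Y$. Recall that $Y$, $\nabla$ and $e$ depend on the pair $(\xi,\eta)$.

\begin{theorem}\label{main}
For every character $\lambda$ of $T$ and every $k$, we have
$$|W_L|\cdot\dim H^k_\pi(G/P)_\lambda=\sum_{(\xi,\eta)\in\mathcal S_\lambda}\dim H_{dR}^{\,k-\dim G/P+d_\lambda-e}(Y,\nabla).$$
Both sides vanish unless $\lambda$ is a weight of the irreducible $G$-module of highest weight $2\rho$.
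\end{theorem}
\begin{proof}
Combine Corollaries \ref{alg}, \ref{twist} and \ref{geo}, using $\dim X=|\Phi^+|-|\Phi_L^+|$. This gives the formula.

The pull back of $\wedge^pT_X$ to $G/B$ is filtered by line bundles attached to sums $\gamma$ of distinct positive roots. Each $\gamma-\rho$ is a weight of the irreducible module of highest weight $\rho$. So every Weyl conjugate of $\gamma+\rho$ is at most $3\rho$ in the dominance order. By Bott's theorem \cite{Bo}, all highest weights of $H^q(X,\wedge^pT_X)$ are at most $2\rho$. The last assertion follows.
\end{proof}

We now identify $Y$. Let $w_\tau$ be the longest element of the stabiliser of $\tau$, which is a standard parabolic subgroup of $W$. Define $x,v,z\in W$ by
$$x\Phi^+=C,\qquad xv\Phi^+=-C',\qquad z=x^{-1}a^{-1}w_\tau w_0.$$

\begin{lemma}\label{rich}
We have $\ell(v)=e$, $\ell(z)=d_\lambda$ and $Y\cong\C^e\times R_{v,z}$. The connection $\nabla$ is isomorphic to the pull back of its restriction to $\{0\}\times R_{v,z}$.
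\end{lemma}
\begin{proof}
We identify $Y$ with $Z(a,b)$, and view its points as pairs of opposite Borel subgroups $(B_1,B_2)$. Here $B_1$ is an $N_C$-conjugate of $B_{F_1}$, where $F_1=a^{-1}\Phi^-$. The group $B_2$ lies in $Q=Q_{-\eta}$, and it is opposite to $B_{C'}$ modulo the unipotent radical $R_u(Q)$.

Let $Q_1\supset B_1$ be the parabolic subgroup of the type opposite to $Q$. It is opposite to $Q$, so $M=Q\cap Q_1$ is a common Levi subgroup. Put $B_3=(B_2\cap M)R_u(Q_1)$. Then $(B_1,B_2)\mapsto(B_1,B_3)$ identifies $Y$ with the variety of pairs such that
\begin{enumerate}
\item[(i)] $B_1\in N_C\cdot B_{F_1}$, and $B_3\subset Q_1$ is opposite to $B_1$ modulo $R_u(Q_1)$;
\item[(ii)] $B_3$ is opposite to $B_{C'}$.
\end{enumerate}

For $B_1=B_{F_1}$, the Levi subgroup of $Q_1$ containing $T$ has roots $a^{-1}\Phi_\tau$. By \eqref{lex}, $\xi$ is positive on $a^{-1}\Phi_\tau^-$, so these roots lie in $C\cap F_1$. Therefore the pairs satisfying (i) form a single $N_C$-orbit. It is the orbit of $(B_{F_1},B_{F_3})$, where $F_3=a^{-1}w_\tau\Phi^-$. Since $F_3\setminus F_1=a^{-1}\Phi_\tau^+$ does not meet $C$, this orbit projects isomorphically onto $N_C\cdot B_{F_3}$. Hence
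$$Y\cong(N_C\cdot B_{F_3})\cap(N_{C'}\cdot B_{-C'}).$$
The cell $N_C\cdot B_{F_3}$ has dimension $d_\lambda$. As $F_3=xz\Phi^+$, we get $\ell(z)=d_\lambda$. Also, $\ell(v)=|C\cap C'|=e$.

Put $H=N_C\cap N_{C'}$. The action of $H$ gives an isomorphism $H\times(N_{-C}\cdot B_{-C'})\cong N_{C'}\cdot B_{-C'}$, as in \cite[Lemma A4]{KL}. Since $H$ preserves $N_C\cdot B_{F_3}$, we obtain $H$-equivariantly
$$Y\cong H\times\big((N_C\cdot B_{F_3})\cap(N_{-C}\cdot B_{-C'})\big).$$
Conjugation by $x^{-1}$ identifies the second factor with $R_{v,z}$.

Finally, $H$ acts diagonally on $\mathcal I\otimes\det\mathcal N$ and preserves the connection. By \eqref{CC}, $\psi$ vanishes on the diagonal copy of $\operatorname{Lie}H$. So the differential of this action is the covariant derivative along the $H$-orbits. Hence the connection descends to $Y/H=R_{v,z}$.
\end{proof}

We denote the restricted connection on $R_{v,z}$ again by $\nabla$. Recall that $R_{v,z}$ is non-empty exactly when $v\le z$ in the Bruhat order, and that its dimension is then $\ell(z)-\ell(v)$ (see \cite{Deo}).

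\begin{theorem}
For every character $\lambda$ of $T$ and every $k$, we have
$$|W_L|\cdot\dim H^k_\pi(G/P)_\lambda=\sum_{(\xi,\eta)\in\mathcal S_\lambda,\ v\le z}\dim H^{\,k-\dim G/P+\ell(z)-\ell(v)}_{dR}(R_{v,z},\nabla).$$
If $\lambda/2+\rho$ and $\lambda/2-\rho$ are both regular, each term is the singular cohomology of $R_{v,z}$ with coefficients in a rank one local system of order at most two.
\end{theorem}
\begin{proof}
The formula follows from Theorem \ref{main}, Lemma \ref{rich} and the algebraic Poincar\'e lemma. In the regular case, $\psi_1$ and $\psi_2$ are zero, and the exponents $\langle\sigma,\alpha_i^\vee\rangle$ are half-integers. So $\nabla$ is trivial on an \'etale double cover, and Grothendieck's comparison theorem applies.
\end{proof}

The following two corollaries make the formula explicit in special cases. Let $w_L$ be the longest element of $W_L$.

\begin{corollary}\label{zero}
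We have
\begin{enumerate}
\item $H^k_\pi(G/P)_\lambda=0$ for $k<\dim G/P-\#\{\alpha>0:|(\lambda,\alpha)|\le2(\rho,\alpha)\}$.
\item $H^k_\pi(G/P)_0\cong H^k(R_{w_L,w_0},\C)$ for every $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
{\it Proof of (1):} In this range, all the de Rham degrees in Theorem \ref{main} are negative.

{\it Proof of (2):} Here $(\sigma,\tau)=(\rho,-\rho)$. Suppose that $x\rho+x'\rho=\kappa$. Pairing with $\kappa$ shows that $x,x'\in W_L$. Then $x\rho_L+x'\rho_L=0$, so $x'=xw_L$. Thus $\mathcal S_0$ has $|W_L|$ elements. For each of them, $v=w_L$, $z=w_0$ and $\nabla$ is trivial.
\end{proof}

\begin{corollary}\label{small}
Assume that $|\langle\lambda,\alpha_i^\vee\rangle|\le1$ for every $i$. Then $H^\bullet_\pi(G/B)_\lambda=0$ unless $w_0\lambda=-\lambda$. In that case, it is the cohomology of $\{u\in N:u\dot w_0\in B^-B\}$ with coefficients in the local system defined by $\Delta^{\lambda/2}(u\dot w_0)$.
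\end{corollary}
\begin{proof}
The weights $\sigma=\lambda/2+\rho$ and $w_0\tau=w_0\lambda/2+\rho$ are dominant and regular. For $\xi\in W\sigma$ and $\eta\in W\tau$, we have
$$(\xi+\eta,\rho)\le(\sigma+w_0\tau,\rho)=(2\rho,\rho),$$
with equality only for $(\xi,\eta)=(\sigma,w_0\tau)$. This pair has sum $2\rho$ exactly when $w_0\lambda=-\lambda$. In that case $w=w_0$, $e=0$, $N_1=N$ and $N_2=1$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
Let $X=SL_3/B$, and write weights as triples with sum zero. By Theorem \ref{main}, there are $19$ weights to consider. Their Poincar\'e polynomials are as follows.
\begin{center}
\begin{tabular}{l|l}
$\lambda$ & $\sum_k\dim H^k_\pi(X)_\lambda\,t^k$\\ \hline
$0$ & $1+2t+2t^2+t^3$\\
$\pm(1,0,-1)$ & $t^2+t^3$\\
$\pm(2,-1,-1),\ \pm(1,1,-2)$ & $t^2+t^3$\\
twice a root & $t^3$\\
$\pm(1,-1,0),\ \pm(0,1,-1),\ \pm(1,-2,1)$ & $0$
\end{tabular}
\end{center}
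In the first two rows, Corollary \ref{small} applies, and $Y\cong\C^*\times\{(p,q):pq\ne1\}$. The local system is trivial in the first row, and is defined by $(pq-1)^{1/2}$ in the second. In the third row, there is one pair $(\xi,\eta)$. It has $e=1$, $Y\cong\C^*\times\C$ and a trivial connection. A weight in the fourth row occurs only once in $\bigoplus H^q(X,\wedge^pT_X)$, namely in $H^0(X,\wedge^3T_X)$. In the last row, $\mathcal S_\lambda$ is empty. The total is $1+2t+8t^2+13t^3$.
\end{remark}

\begin{remark}
The following example shows the role of the exponential factor and of the factor $|W_L|$. Let $X=\mathbb P^3$, so that $\kappa=(3,-1,-1,-1)$. Let $\lambda=(1,-1,1,-1)$. Then $\sigma=(0,2,-2,0)$, $\tau=(-1,-1,1,1)$ and $d_\lambda=6$. The set $\mathcal S_\lambda$ consists of the three $W_L$-conjugates of $((2,0,0,-2),(1,-1,-1,1))$. Each has $e=2$. In suitable coordinates,
$$Y=\{(p,q,r,s):\ pq\ne1,\ rs\ne0\}\times\C^2,\qquad\nabla\cong d+dp+dq+dr.$$
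By the Gysin sequence, the factor $\{pq\ne1\}$ contributes $H^1_{dR}(\C^*,d+d(p+p^{-1}))$, placed in degree $2$. This space has dimension two. The factors in $r$ and $s$ have Poincar\'e polynomials $t$ and $1+t$. Hence $H^\bullet_{dR}(Y,\nabla)$ has Poincar\'e polynomial $2(t^3+t^4)$. Since $|W_L|=6$, Theorem \ref{main} gives $t^2+t^3$ for $H^\bullet_\pi(\mathbb P^3)_\lambda$. This agrees with the direct computation in toric coordinates by the method of \cite{Ho}.
\end{remark}

\end{document}
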